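\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\title{Large sumsets from few translates:\\ Short proofs of two theorems of Fox, Luo, Pham and Zhou}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fox, Luo, Pham and Zhou proved that a finite set $A$ with doubling $\kappa$ in an abelian group has a subset $A'$ of size at most $s$ with $|A+A'|=\Omega(\min(\kappa^{1/3},s)|A|)$. They also proved that if $A,B\subseteq\mathbb{Z}_p$ have the same size $n\le\alpha p$, for a small constant $\alpha>0$, then three translates of $A$ by elements of $B$ cover at least $2n-1$ points. We give short proofs of both theorems. The first follows from one exchange and one injection. For the second, we dilate $B$ into a short arc and count points in a sliding window, without obtaining any structure on $A$. The only result from additive combinatorics that we quote is the Pl\"unnecke--Ruzsa inequality.
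\end{abstract}

\section{Introduction}

The sumset $A+B$ of two finite subsets of an abelian group is the union of the translates $A+b$ with $b\in B$. When $A$ and $B$ are nonempty subsets of $\mathbb{Z}_p$ with $p$ prime, the Cauchy--Davenport theorem says that this union has at least $\min(p,|A|+|B|-1)$ elements (see \cite{TV}). It is natural to ask how many of the translates are needed to witness such a bound.

Bollob\'as, Leader and Tiba \cite{BLT} initiated the study of this question. For sets of integers with $|A|\ge|B|$, they showed that three translates always cover $|A|+|B|-1$ points. For subsets of $\mathbb{Z}_p$ of equal size at most $p/3$, they showed that boundedly many translates suffice, and they conjectured that three suffice at small density. Fox, Luo, Pham and Zhou \cite{FLPZ} proved this conjecture, and showed that few translates cover many more points when the full sumset is large. Subsequent work includes versions of Freiman's lemma with few translates, due to Jing and Mudgal \cite{JM} and to Campos, Dahia and Marciano \cite{CDM}; the latter uses Theorem \ref{thm:sym} below. In this paper, we give simpler proofs of Theorems 1.1--1.3 of \cite{FLPZ}, for which we know of no proofs other than the original ones.

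\vspace{0.2cm}
\noindent{\bf Lower bounds in terms of the doubling.} The first main result of \cite{FLPZ} is the following, which we state with the constant that our proof gives.

\begin{thm}[\cite{FLPZ}]\label{thm:sym}
Let $A$ be a finite nonempty subset of an abelian group, and write $|A+A|=\kappa|A|$. For every positive integer $s$, some $A_{(s)}\subseteq A$ of size at most $s$ satisfies
\[
|A+A_{(s)}|\ge\tfrac{3}{10}\min(\kappa^{1/3},s)|A|.
\]
\end{thm}

It is the case $B=A$ of a statement about two sets.

\begin{restatable}[\cite{FLPZ}]{thm}{asym}\label{thm:asym}
Let $A,B$ be subsets of an abelian group with $|A|=|B|=n\ge1$, and write $|A+B|=\kappa n$. For every positive integer $s$, some $A_{(s)}\subseteq A$ and $B_{(s)}\subseteq B$ of size at most $s$ satisfy
\[
\max(|A_{(s)}+B|,|A+B_{(s)}|)\ge\tfrac{3}{10}\min(\kappa^{1/3},s)n.
\]
\end{restatable}

The proof in \cite{FLPZ}, which gives the constant $1/14$, is an induction on $s$. It grows the two subsets greedily against a threshold and, if the growth stalls, counts paths of length three in an auxiliary graph. We instead take the best subsets at the outset. Exchanging a single element shows that no translate has many points outside the resulting sumsets, and a union bound finishes the proof. No induction, threshold or graph is needed. We do keep the identity $a'+b'=(a'+b)-(a+b)+(a+b')$, which underlies the path counting in \cite{FLPZ} and, earlier, in Gowers' proof of the Balog--Szemer\'edi--Gowers theorem \cite{Gow}.

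\vspace{0.2cm}
\noindent{\bf Three translates in $\mathbb{Z}_p$.} The simplification is greater for the theorem that settled the conjecture of Bollob\'as, Leader and Tiba.

\begin{restatable}[\cite{FLPZ}]{thm}{CD}\label{thm:three}
There is an absolute constant $\alpha>0$ such that, whenever $p$ is prime and $A,B\subseteq\mathbb{Z}_p$ satisfy $1\le|A|=|B|=n\le\alpha p$, some $B_{(3)}\subseteq B$ of size at most three satisfies $|A+B_{(3)}|\ge2n-1$.
\end{restatable}

The original proof first disposes of sets $B$ that nearly fill a progression, using a theorem from \cite{BLT} and an inverse theorem of Grynkiewicz \cite{Gryn}. It then applies path counting three times, constructs nested subsets $A'\subseteq A''\subseteq A$ whose sumsets with $B$ are small, applies Freiman's rectification principle to $A'\cup B$, and treats $A''$ and its complement separately.

Our proof uses neither of the two initial theorems and needs no structured subset of $A$. If three translates never cover $2n$ points, then a look at the best two translates gives $|B-B|\le12n$. A short argument of Green and Ruzsa \cite{GR}, which we include, then puts a dilate of $B$ inside an arc of length at most $p/160$. The main new step is to prove the theorem directly for every $B$ in such an arc, however sparse it is there, and every $A$. As in the proof over $\mathbb{Z}$ in \cite{BLT}, we take the two endpoints of $B$ and one random element. In $\mathbb{Z}_p$ this incurs a loss when $A$ wraps around the circle. But wrapping around forces $A$ to have points in a sparsely occupied arc, and those points make up for the loss.

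\vspace{0.2cm}
\noindent\textbf{Organization of the paper.} Section \ref{sec:doubling} contains the proof of Theorems \ref{thm:sym} and \ref{thm:asym}, and Section \ref{sec:three} contains the proof of Theorem \ref{thm:three}. The two sections are independent. We close with some remarks in Section \ref{sec:remarks}.

\vspace{0.2cm}
\noindent\textbf{Notations and conventions.} All sets are finite. Following \cite{FLPZ}, a subscript $(s)$ indicates a subset of size at most $s$, where $s$ is an integer; for real $s\ge1$, rounding down costs at most a factor of two in the bounds above. We write $\ell X$ for the $\ell$-fold sumset of $X$ and $r\cdot X$ for the dilate $\{rx:x\in X\}$. An \emph{arc} is a set of consecutive residues modulo $p$. We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer.

\section{Lower bounds in terms of the doubling}\label{sec:doubling}

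In this section, we prove Theorem \ref{thm:asym}, and with it Theorem \ref{thm:sym}. We begin with a lemma whose proof is the exchange step familiar from local search for coverage problems (see \cite{NWF}).

\begin{lem}\label{lem:exchange}
Let $S$ maximize $|S+B|$ among the subsets of $A$ of size at most $s$. Then $|(a+B)\setminus(S+B)|\le|S+B|/s$ for every $a\in A$.
\end{lem}

\begin{proof}
If $|S|<s$, then $a+B\subseteq S+B$ by maximality. Otherwise, one of the $s$ translates $t+B$ with $t\in S$ has at most $|S+B|/s$ points that lie in none of the others. Replacing $t$ by $a$ loses at most these points and gains all of $(a+B)\setminus(S+B)$. By maximality, the gain is at most the loss.
\end{proof}

\asym*

\begin{proof}
Choose $A_{(s)}$ and $B_{(s)}$ to make $P=A_{(s)}+B$ and $Q=A+B_{(s)}$ as large as possible, and write $\max(|P|,|Q|)=Kn$. Fix a representation $x=a_x+b_x$ of each $x\in A+B$. The map
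\[
(x,a,b)\longmapsto(a_x+b,\ a+b,\ a+b_x)
\]
is injective on $(A+B)\times A\times B$, since the alternating sum of the coordinates is $x$, and then the outer coordinates determine $b$ and $a$.

Choose $(x,a,b)$ uniformly at random. The three coordinates of its image are uniform random points of the translates $a_x+B$, $a+B$ and $A+b_x$, respectively. By Lemma \ref{lem:exchange}, and the same lemma with $A$ and $B$ interchanged, the image lies in $P\times P\times Q$ with probability at least $1-3K/s$. Injectivity gives $(1-3K/s)\kappa n^3\le(Kn)^3$, that is,
\begin{equation}\label{eq:main}
\frac{K^3}{\kappa}+\frac{3K}{s}\ge1.
\end{equation}
Since $(\frac3{10})^3+\frac9{10}<1$, this forces $K\ge\frac3{10}\min(\kappa^{1/3},s)$.
\end{proof}

\section{Three translates in $\mathbb{Z}_p$}\label{sec:three}

In this section, we prove Theorem \ref{thm:three}, which we recall here.

\CD*

We may assume that $n\ge2$ and that
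\begin{equation}\label{eq:small}
|A+\{b_1,b_2,b_3\}|<2n\qquad\text{for all }b_1,b_2,b_3\in B,
\end{equation}
as otherwise there is nothing to prove. We will deduce that two translates cover at least $2n-1$ points. The one outside result that we need is the following; see \cite{Pet} for a short proof.

\begin{lem}[The Pl\"unnecke--Ruzsa inequality]\label{lem:PR}
If $X,Y$ are nonempty subsets of an abelian group and $|X+Y|\le K|X|$, then $|hY-h'Y|\le K^{h+h'}|X|$ for all positive integers $h,h'$.
\end{lem}

\subsection{Reduction to a short arc}

\begin{lem}\label{lem:difference}
If $|A|=|B|=n$ and \eqref{eq:small} holds, then $|B-B|\le12n$.
\end{lem}

\begin{proof}
Choose $b_1,b_2\in B$ to minimize $u=|(A+b_1)\cap(A+b_2)|$, and let $C=A+\{b_1,b_2\}$, so that $|C|=2n-u$. Given $b,b'\in B$, we bound in two ways the number of pairs in $C\times C$ with difference $b-b'$.

First, $|(A+b)\cap(A+b')|\ge u$, so $A\times A$ contains at least $u$ pairs with this difference. So does $C\times C$, as $C$ contains a translate of $A$. Second, by \eqref{eq:small}, each of $A+b$ and $A+b'$ has fewer than $u$ points outside $C$. Thus $(a+b,a+b')\in C\times C$ for at least $n-2u$ elements $a\in A$. Since $\max(u,n-2u)\ge n/3$, we get $|B-B|\cdot n/3\le|C|^2\le4n^2$.
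\end{proof}

The next lemma is a qualitative form of a theorem of Green and Ruzsa \cite[Theorem 1.2]{GR}. The proof below is theirs, shortened by not optimizing $\alpha$.

\begin{lem}[\cite{GR}]\label{lem:dilate}
For $K\ge1$ and $0<\delta<1$, there is $\alpha>0$ with the following property. If $B\subseteq\mathbb{Z}_p$ has size $1\le n\le\alpha p$ and $|B-B|\le Kn$, then there are $r,t\in\mathbb{Z}_p$ with $r\ne0$ and an integer $0\le m\le\delta p$ such that $\{0,m\}\subseteq r\cdot B+t\subseteq\{0,1,\dots,m\}$.
\end{lem}

\begin{proof}
Let $\eta=\delta^2/(2K)$. Fix an integer $\ell\ge2$ with $(1-\eta)^{2\ell-2}\le\frac12\ell^{-K^5}$, and let $\alpha=\ell^{-K^5}/(2K)$.

Write $D=B-B$. Following Ruzsa's covering argument \cite{Ruz}, take a maximal $X\subseteq2D$ for which the translates $x+B$, $x\in X$, are pairwise disjoint. They lie in $3B-2B$, so Lemma \ref{lem:PR}, applied to $B$ and $-B$, gives $|X|\le K^5$. By maximality, $2D\subseteq X+D$. Iterating, $\ell D\subseteq(\ell-1)X+D$, and hence $|\ell D|\le\ell^{K^5}|D|$.

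Let $\mu$ be the uniform measure on $D$, let $\widehat\mu(r)=\sum_x\mu(x)e(rx/p)$, and let $\lambda=\max_{r\ne0}|\widehat\mu(r)|$. The $\ell$-fold convolution $\mu^{*\ell}$ is supported on $\ell D$, so the Cauchy--Schwarz inequality and Parseval's identity give
\[
\frac1{\ell^{K^5}|D|}\le\sum_x\mu^{*\ell}(x)^2=\frac1p\sum_r|\widehat\mu(r)|^{2\ell}\le\frac1p+\frac{\lambda^{2\ell-2}}{|D|}.
\]
As $|D|/p\le K\alpha$, we obtain $\lambda^{2\ell-2}\ge\frac12\ell^{-K^5}$, so $\lambda\ge1-\eta$.

Choose $r\ne0$ with $\widehat\mu(r)=\lambda\zeta$ and $|\zeta|=1$, and put $\chi(x)=e(rx/p)$. For all $b,b'\in B$,
\[
n|\chi(b)-\chi(b')|^2=\sum_{y\in B}|\chi(b-y)-\chi(b'-y)|^2\le4\sum_{d\in D}|\chi(d)-\zeta|^2=8(1-\lambda)|D|\le4\delta^2n.
\]
Since $|e(\theta)-1|\ge4\|\theta\|$, it follows that $\|r(b-b')/p\|\le\delta/2$. Thus, for fixed $b'$, the elements of $r\cdot(B-b')$ have integer representatives in $[-\delta p/2,\delta p/2]$. Translate the least of them to $0$.
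\end{proof}

\subsection{Sets contained in a short arc}

Bollob\'as, Leader and Tiba \cite{BLT} treated the case in which $B$ fills all or nearly all of an arc. The following lemma makes no such assumption. The choice of $0$, $m$ and a random third element comes from \cite{BLT}. The fallback to several random elements in Step 2 has counterparts in both \cite{BLT} and \cite{FLPZ}.

\begin{lem}\label{lem:arc}
Let $A,B\subseteq\mathbb{Z}_p$ have size $n\ge2$, and suppose that $\{0,m\}\subseteq B\subseteq\{0,1,\dots,m\}$ with $m\le p/160$. If \eqref{eq:small} holds, then $|A+\{0,m\}|\ge2n-1$.
\end{lem}

\begin{proof}
Let $C=A\cup(A+m)$ and $k=|C\setminus A|$. We must show that $k\ge n-1$. For $t\in\mathbb{Z}_p$, define the window count
\[
g(t)=|C\cap\{t,t+1,\dots,t+m-1\}|,
\]
and let $M$ and $j$ be its maximum and minimum. The set $B'=B\setminus\{m\}$ has $n-1$ elements and lies in $\{0,\dots,m-1\}$. Hence, for every $x\in\mathbb{Z}_p$,
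\begin{equation}\label{eq:average}
\mathbb{E}_{b\in B'}|(A+b-x)\cap C|=\frac1{n-1}\sum_{a\in A}|(a-x+B')\cap C|\le\frac1{n-1}\sum_{a\in A}g(a-x).
\end{equation}

\noindent\textbf{Step 1.} We have $M-j\le k$. Indeed, $g(t)-g(t+1)=1_C(t)-1_C(t+m)$. This is at most $1$, and it can be positive only if $t\in C\setminus A$, because $t\in A$ implies $t+m\in C$. So $g$ falls by at most $k$ as $t$ moves forward from a maximum to the next minimum.

\vspace{0.2cm}
\noindent\textbf{Step 2.} We have $M\ge n/3$. If not, then $3M\le n-1$. Choose $b_1,b_2,b_3\in B'$ uniformly and independently. By \eqref{eq:average} with $x=b_2$ and the inclusion $A\subseteq C$,
\[
\mathbb{E}|(A+b_1)\cap(A+b_2)|\le\frac{nM}{n-1}\le\frac n3,
\]
and likewise for the other two pairs. Therefore $\mathbb{E}|A+\{b_1,b_2,b_3\}|\ge3n-3\cdot n/3=2n$, contradicting \eqref{eq:small}.

\vspace{0.2cm}
\noindent\textbf{Step 3.} We have $\sum_{a\in A}g(a)\le nk$. By averaging, some arc $J$ of $13m$ residues satisfies
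\[
|C\cap J|\le\frac{13m}p\cdot2n\le\frac n6.
\]
Every arc of $2m$ residues contains at least $j$ elements of $A$. Indeed, its second half contains at least $j$ elements $c\in C$, and each of the disjoint pairs $\{c-m,c\}$ meets $A$. So the first $12m$ residues of $J$ include at least $6j$ elements $a\in A$. For each of these, the window starting at $a$ lies inside $J$, so $g(a)\le n/6\le M-n/6$ by Step 2. Bounding the remaining terms by $M$ and using Step 1, we get
\[
\sum_{a\in A}g(a)\le nM-6j\cdot\frac n6=n(M-j)\le nk.
\]

To finish, suppose that $k<n-1$. By \eqref{eq:average} with $x=0$ and Step 3, the mean of $|(A+b)\cap C|$ over $b\in B'$ is at most $nk/(n-1)<k+1$. Thus some $b\in B'$ has $|(A+b)\cap C|\le k$, and then $|A+\{0,m,b\}|\ge(n+k)+(n-k)=2n$. This contradicts \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take $\alpha$ from Lemma \ref{lem:dilate} with $K=12$ and $\delta=1/160$. As noted above, we may assume $n\ge2$ and \eqref{eq:small}. By Lemma \ref{lem:difference}, $|B-B|\le12n$, so Lemma \ref{lem:dilate} supplies $r$, $t$ and $m\le p/160$. Since $p$ is prime, replacing $A$ by $r\cdot A$ and $B$ by $r\cdot B+t$ does not change the sizes of the sumsets in question. Lemma \ref{lem:arc} now gives two elements of $B$ whose translates of $A$ cover at least $2n-1$ points.
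\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem \ref{thm:three} shows slightly more than was stated. Under \eqref{eq:small}, two translates cover $2n-1$ points, so no third translate adds a point. Hence three translates cover at least $2n$ points unless $|A+B|=2n-1$.

Our proof of Theorem \ref{thm:sym} improves the constant but not the exponent. The best exponent was shown in \cite{FLPZ} to lie between $1/3$ and $1/1.29$, and inequality \eqref{eq:main} does not narrow this range.

Finally, our value of $\alpha$ is effective but extremely small. Lemma \ref{lem:difference} needs no bound on the density and Lemma \ref{lem:arc} needs only $m\le p/160$, so almost all of the loss occurs in Lemma \ref{lem:dilate}. This suggests the following.

\begin{ques}
Does Theorem \ref{thm:three} hold with a moderate constant, such as $\alpha=1/200$?
\end{ques}

\end{document}
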